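\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Ch}{{\rm Ch}}
\begin{document}

\title{Level-One Modules of $U_q\bigl(\widehat{sl}(N\vert N)\bigr)$:\\
Half-Infinite Configurations and Border Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Half-infinite configurations of a chain alternating between the vector representation of $U_q\bigl(gl(N\vert N)\bigr)$ and its dual are considered for any $N\geq2$ and a one-parameter family of reference weights. Their generating function is shown to equal the character of a level-one module of $U_q\bigl(\widehat{sl}(N\vert N)\bigr)$, whose submodules are determined. For $N=2$, this proves at all grades the description of the corner transfer matrix spectrum conjectured by Gade. For generic reference weight, the configurations form a basis of the module in which all Chevalley generators have factorized matrix elements. A level-zero action is constructed on the same space. Its irreducible components are labeled by pairs of border strips. For integral reference weight, the direct sum turns into a filtration. A conjectured border strip formula for the irreducible module $V(\Lambda_0)$ is found to fail at grade $-2$, and a corrected decomposition is proved.
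\end{abstract}
\maketitle

\section{Introduction}

For homogeneous vertex models built on a quantum affine algebra, the eigenvectors of the corner transfer matrix (CTM) \cite{bax} at $q=0$ are labeled by half-infinite paths. The generating function of these paths is the character of an integrable highest weight module \cite{djkmo,jm}. The usual explanation by crystal bases does not apply to a chain in which the vector representation $W$ of a superalgebra alternates with its dual $W^*$.

Such a model was studied by Gade \cite{g1} for $U_q\bigl(\widehat{gl}(2\vert2)\bigr)$. Its CTM Hamiltonian is triangular at $q=0$. A comparison at the grades $0,-1,-2,-3$ led to the conjecture that the configuration sum is the character of a reducible, nonintegrable level-one module $\tilde V(\Lambda_0)$ (Conjectures I and III of \cite{g1}). Conjectures II and IV attach level-zero modules to pairs of border strips. It was also suggested that $\tilde V(\Lambda_0)$ itself carries a level-zero action reflecting these pairs. The sequel \cite{g2} adds a second boundary condition and nonintegral reference weights, with checks down to grade $-2$.

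On the algebraic side, characters of the weakly integrable level-one modules at $q=1$ are known from \cite{kw,cl}; see \cite{fs} for the vacuum module of $\widehat{psl}(N\vert N)$. A boson realization of $U_q\bigl(\widehat{sl}(m\vert m')\bigr)$ with $m\neq m'$ and conjectural character formulae were given in \cite{ksu}. Zhang \cite{zh} extended the realization to $m=m'$, and its Fock spaces were examined for $N=2$ in \cite{yz}. These works do not relate the modules to the alternating chain.

For $\widehat{sl}(N)$, border strips organize both the paths \cite{kkn} and the decomposition \cite{tak} of level-one modules under the level-zero action of \cite{jkkmp,stu}. Both actions belong to a quantum toroidal algebra, whose Fock modules can be built from semi-infinite tensor products \cite{fjmm}; see \cite{bmrt} for recent work on bases of Gelfand--Tsetlin type. The construction closest to the one used below is the super version due to Bezerra and Mukhin \cite{bm}, which combines vector and covector representations. It assumes $m\neq m'$ and generic toroidal parameters. The alternating chain satisfies neither assumption, and at the reference weights of \cite{g1} the matrix elements have poles.

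The present study obtains the following results for all $N\geq2$:
\begin{enumerate}
\item The configuration sum is an infinite product and equals the character of a level-one module $\tilde V_s$. This module is irreducible for generic $s$ and has two irreducible constituents for integer $s$. For $N=2$, Conjectures I and III of \cite{g1} and the corresponding statements of \cite{g2} follow.
\item For generic $s$, the configurations are a basis of $\tilde V_s$ with an explicit action of the Chevalley generators.
\item $\tilde V_s$ carries a level-zero action with one component for each pair of border strips. The components are irreducible summands for generic $s$, and subquotients for integer $s$.
\item The action descends to $V(\Lambda_0)$ and splits it into finite-dimensional modules with explicit characters. This replaces Conjecture II of \cite{g1}, which is false as stated.
\end{enumerate}
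Two points are left aside. For $N>2$, the energy function of \cite{g1} is adopted as a definition and is not derived from the lattice model. Furthermore, the level-zero components have the weights required in Conjecture IV, but they are not compared with the modules defined case by case in that conjecture.

Section \ref{sec:mod} fixes the notation and Section \ref{sec:sum} evaluates the configuration sum. The level-one modules are analyzed in Section \ref{sec:bos} and realized on the configurations in Section \ref{sec:act}. Sections \ref{sec:zero} and \ref{sec:vac} treat the level-zero action. Each theorem is stated after its proof.

\section{The model}
\label{sec:mod}

Throughout, $n=2N\geq4$ and $\K$ is a field of characteristic zero containing $q^{\pm1/2}$, where $q$ is not a root of unity. As usual, $[m]=(q^m-q^{-m})/(q-q^{-1})$.

The weights $\epsilon_0,\ldots,\epsilon_{n-1}$ of $W$ satisfy $(\epsilon_a,\epsilon_b)=(-1)^a\delta_{a,b}$. They are orthogonal to the isotropic elements $\delta$ and $\Lambda_0$, and $(\Lambda_0,\delta)=1$. With the convention $\epsilon_{a+n}=\epsilon_a-\delta$, the simple roots $\alpha_k=\epsilon_{k-1}-\epsilon_k$ depend only on $k$ modulo $n$. All of them are odd. The nonzero entries of $a_{kl}=(\alpha_k,\alpha_l)$ are $a_{k,k+1}=a_{k+1,k}=(-1)^{k-1}$.

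The superalgebra $U'=U'_q\bigl(\widehat{sl}(N\vert N)\bigr)$ has odd generators $E^{k,\pm}_m$, even generators $q^{\pm h_k}$ and $H^k_m$ $(m\neq0)$ with $1\leq k<n$, and the central element $q^{c/2}$ \cite{ya,zh}. They are collected in
\[
E^{k,\pm}(z)=\sum_mE^{k,\pm}_mz^{-m-1},\qquad
\Psi^{k,\pm}(z)=\sum_m\Psi^{k,\pm}_mz^{-m}=q^{\pm h_k}\exp\Bigl(\pm(q-q^{-1})\sum_{m>0}H^k_{\pm m}z^{\mp m}\Bigr).
\]
The $q^{h_k}$ commute with all even generators, and $q^{h_k}E^{l,\pm}_mq^{-h_k}=q^{\pm a_{kl}}E^{l,\pm}_m$. With $[\,,]$ denoting the superbracket, the other relations are
\begin{align}
&[H^k_m,H^l_{m'}]=\delta_{m+m',0}\frac{[a_{kl}m][mc]}{m},\qquad
[H^k_m,E^{l,\pm}_{m'}]=\pm\frac{[a_{kl}m]}{m}\,q^{\mp|m|c/2}E^{l,\pm}_{m+m'},\label{d1}\\
&[E^{k,+}_m,E^{l,-}_{m'}]=\frac{\delta_{k,l}}{q-q^{-1}}\Bigl(q^{c(m-m')/2}\Psi^{k,+}_{m+m'}-q^{-c(m-m')/2}\Psi^{k,-}_{m+m'}\Bigr),\label{d2}\\
&(z-q^{\pm a_{kl}}w)E^{k,\pm}(z)E^{l,\pm}(w)+(q^{\pm a_{kl}}z-w)E^{l,\pm}(w)E^{k,\pm}(z)=0,\label{d3}\\
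&\Bigl[[E^{k,\pm}_{m},E^{k-1,\pm}_{i}]_q,[E^{k,\pm}_{m'},E^{k+1,\pm}_{i'}]_q\Bigr]+(m\leftrightarrow m')=0,\qquad1<k<n-1.\label{d4}
\end{align}
Here $[E^k,E^l]_q=E^kE^l+q^{a_{kl}}E^lE^k$. For $a_{kl}=0$, the common factor $z-w$ is omitted from (\ref{d3}). The sums $C_m=\sum_{k\ {\rm odd}}H^k_m$ generate a central subalgebra ${\cal H}$.

Together with the Cartan elements, the Chevalley generators $e_k,f_k$ of weights $\pm\alpha_k$, $0\leq k<n$, also generate $U'$ \cite{ya,zh}. For $k\neq0$ they are $E^{k,+}_0$ and $E^{k,-}_0$. With $h_0=c-h_1-\ldots-h_{n-1}$, they obey
\begin{equation}
[e_k,f_l]=\delta_{k,l}[h_k].\label{chev}
\end{equation}

The reference weight will be $\Lambda^s=\Lambda_0+s\epsilon_{n-1}$. Either $s$ is an integer, or $q^s$ stands for an element of $\K^\times$ with $q^{2s}\notin q^{2\Z}$. In the second case $s$ is called generic. For $\K={\mathbb C}((q-1))$, every complex $s$ is of one of these two kinds. Level-one modules and their submodules are understood to be graded by weights in $\Lambda^s+\sum_k\Z\alpha_k$. On the weight $\Lambda$, the generator $h_k$ takes the value $(\alpha_k,\Lambda)$ and the grade is $(\Lambda_0,\Lambda)$. The irreducible module with highest weight $\Lambda$ is written $V(\Lambda)$.

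A configuration, or path, is a sequence $\pi=(\ldots,j_3,j_2,j_1)$ of letters $0\leq j_u<n$ with $j_u=n-1$ for almost all sites $u$. Even sites carry $W$ and odd sites carry $W^*$. Two finite sets of positive integers are attached to $\pi$:
\begin{equation}
\begin{aligned}
D&=\{r:\ j_{2r}<j_{2r+2}\ \mbox{ or }\ j_{2r}=j_{2r+2}\mbox{ is even}\},\\
\bar D&=\{r:\ j_{2r-1}>j_{2r+1}\ \mbox{ or }\ j_{2r-1}=j_{2r+1}\mbox{ is even}\}.
\end{aligned}\label{desc}
\end{equation}
Its energy and weight are
\begin{equation}
{\cal E}(\pi)=\sum_{r\in D}r+\sum_{r\in\bar D}r,\qquad
\wt\,\pi=\Lambda^s+\sum_{r\geq1}\bigl(\epsilon_{j_{2r}}-\epsilon_{j_{2r-1}}\bigr)-{\cal E}(\pi)\,\delta.\label{wt}
\end{equation}
For $N=2$, the number $-{\cal E}(\pi)$ is the diagonal element of the CTM Hamiltonian found in \cite{g1}. The reference weights used there correspond to $s=0,\pm1$.

The sets $D$ and $\bar D$ encode the two border strips of \cite{g1}, with squares counted from the upper right end. The first strip has $\max D$ squares, and its squares $r,r+1$ share a row if $r\in D$ and a column otherwise. The second strip is infinite, and its squares $r,r+1$ share a column if $r\in\bar D$ and a row otherwise.

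\section{The configuration sum}
\label{sec:sum}

A path is conveniently described by the heights
\begin{equation}
\lambda_{2r}=j_{2r}+1-n+n\,\#\{r'\in D:r'\geq r\},\qquad
\lambda_{2r-1}=n-1-j_{2r-1}+n\,\#\{r'\in\bar D:r'\geq r\}.\label{heights}
\end{equation}
Almost all heights vanish, and $j_u\equiv-1+(-1)^u\lambda_u$ modulo $n$. By (\ref{desc}), the sequences obtained in this way are characterized by the following condition on the gaps $\gamma_u=\lambda_u-\lambda_{u+2}$:
\begin{equation}
\mbox{gaps adjacent to an even height lie in }[0,n-1],\qquad
\mbox{gaps adjacent to an odd height lie in }[1,n].\label{gap}
\end{equation}

More generally, a sequence $\lambda$ is called admissible if $(\lambda_2,\lambda_4,\ldots)$ and $(\lambda_1,\lambda_3,\ldots)$ are partitions without repeated odd parts. Condition (\ref{gap}) selects the smallest admissible gaps with given residues. Hence every admissible sequence arises from a unique path by increasing finitely many gaps by multiples of $n$. This is a combinatorial analogue of the splitting of bosons from a Fock space in \cite{kms}.

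The height $\lambda_u$ is pictured as a pile of boxes on the site $u$. From the bottom, their colors are $0,1,\ldots,\lambda_u-1$ for even $u$ and $-1,-2,\ldots,-\lambda_u$ for odd $u$. Since sums of consecutive simple roots telescope, (\ref{wt}) becomes
\begin{equation}
\wt\,\pi=\Lambda^s-\sum_{\rm boxes}\alpha_{\rm color}.\label{box}
\end{equation}
This formula also defines a weight for each admissible sequence. The two cardinalities in (\ref{heights}) count the boxes of color $0$ modulo $n$ on the respective site. Thus the pair $(D,\bar D)$ is equivalent to the set of these boxes.

Put $t=e^{-\delta}$, $p_a=e^{\epsilon_a-\epsilon_{n-1}}$ and $(x)_m=\prod_{i=0}^{m-1}(1-xt^i)$. As the height of a pile runs through the positive integers, its contribution to $e^{\wt}$ runs through the monomials $t^mp_a$ with $m\geq1$ on an even site. On an odd site it runs through the monomials $t^m/p_a\neq1$ with $m\geq0$. Odd heights correspond to even $a$ and may occur only once in each partition. The sum over admissible sequences is therefore a product over these monomials, in which $a=n-1$ contributes $(t)_\infty^{-2}$.

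On the other hand, increasing $\gamma_{2r}$ or $\gamma_{2r-1}$ by $n$ multiplies $e^{\wt}$ by $t^r$. Thus the same sum equals $(t)_\infty^{-2}$ times the sum over paths. Comparison gives
\begin{equation}
\sum_\pi e^{\wt\,\pi}=e^{\Lambda^s}\,
\frac{\prod_{a\ {\rm even}}(-tp_a)_\infty(-1/p_a)_\infty}{\prod_{a\ {\rm odd},\ a<n-1}(tp_a)_\infty(1/p_a)_\infty}\label{prod}
\end{equation}
as an identity of power series in the $e^{-\alpha_k}$.

\section{Bosonization and level-one modules}
\label{sec:bos}

The realization of Zhang \cite[Theorem 1]{zh} is used here with the ghost fields in fermionic form. It has three ingredients.

First, ${\cal B}$ denotes the polynomial ring in the $H^k_{-m}$, $m>0$, modulo the ideal generated by the $C_{-m}$. The positive modes act by (\ref{d1}) with $c=1$. The kernel of the matrix $(a_{kl})_{1\leq k,l<n}$ is spanned by $(1,0,1,\ldots,0,1)$. Hence ${\cal B}$ is the irreducible Fock space of $n-2$ bosons, and ${\cal H}$ acts trivially.

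Second, each odd letter $a$ carries two fermionic ghost fields $\chi^{a,\pm}(z)=\sum_m\chi^{a,\pm}_mz^{-m-1}$ of charges $\pm1$. Their only nonzero anticommutators are
\begin{equation}
[\chi^{a,+}_m,\chi^{a,-}_{-m}]=[m-s\delta_{a,n-1}].\label{ghost}
\end{equation}
The ghost Fock space ${\cal G}$ is freely generated by all negative modes and $\chi^{n-1,+}_0$. The other modes annihilate its vacuum.

Third, there is a vector $|\mu\rangle$ for each $\mu=\sum_{a=0}^{n-1}\mu_a\epsilon_a$ with integers $\mu_a$ adding up to zero. For $1\leq k<n$, the operator $S_k$ maps $|\mu\rangle$ to $\pm|\mu+\alpha_k\rangle$, with signs such that $S_kS_l=(-1)^{a_{kl}}S_lS_k$.

Let ${\cal Z}$ be spanned by all $g\otimes|\mu\rangle$, where $g\in{\cal G}$ has charge $\mu_a$ for every odd letter $a$. Put $\tilde V_s={\cal B}\otimes{\cal Z}$. The vector $|\mu\rangle$ has weight $\Lambda^s+\mu-\frac12(\mu,\mu)\delta$, and every mode with index $m$ adds $m\delta$. A level-one action of $U'$ is given by
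\begin{equation}
E^{k,\pm}(z)=\exp\Bigl(\pm\sum_{m>0}\frac{q^{\mp m/2}}{[m]}H^k_{-m}z^m\Bigr)
\exp\Bigl(\mp\sum_{m>0}\frac{q^{\mp m/2}}{[m]}H^k_mz^{-m}\Bigr)\,S_k^{\pm1}z^{\pm(\alpha_k,\mu)}\,Y^{k,\pm}(z),\label{curr}
\end{equation}
where $Y^{k,\pm}=\mp\chi^{k,\mp}$ for odd $k$ and $Y^{k,\pm}=\chi^{k-1,\pm}$ for even $k$.

In \cite{zh}, $-\chi^{a,-}$ is a bosonized fermion and $\chi^{a,+}$ is the $q$-derivative of its conjugate. The verification of (\ref{d1})--(\ref{d4}) by operator products depends on them only through (\ref{ghost}) with $s=0$. The parameter $s$ affects only relation (\ref{d2}) for $k=l=n-1$, since no other relation contains both ghosts of the last letter. There it supplies the factors $q^{\pm s}$ in $\Psi^{n-1,\pm}$ required by the weight $\Lambda^s$.

To compute the character, take the $\mu_a$ with $a<n-1$ as independent variables and write
\[
\tfrac12(\mu,\mu)=\sum_{a\ {\rm even}}\tfrac12\mu_a(\mu_a+1)-\sum_{a\ {\rm odd}}\tfrac12\mu_a(\mu_a-1).
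\]
By Jacobi's triple product identity, the ghosts of the last letter with charge $i$ contribute $t^{i(i-1)/2}/(t)_\infty$. The power of $t$ cancels against the last term of the quadratic form. Together with ${\cal B}$, this leaves one factor $1/(t)_\infty$ for each letter $a<n-1$. With $p=p_a$, an even letter then yields
\[
\frac1{(t)_\infty}\sum_{i\in\Z}p^it^{i(i+1)/2}=(-tp)_\infty(-1/p)_\infty.
\]
An odd letter with $i$ modes $\chi^{a,+}$ and $i'$ modes $\chi^{a,-}$ yields
\[
\frac1{(t)_\infty}\sum_{i,i'\geq0}\frac{p^{i-i'}t^{ii'+i}}{(t)_i(t)_{i'}}
=\frac1{(t)_\infty(1/p)_\infty}\sum_{i\geq0}\frac{(1/p)_i}{(t)_i}(tp)^i
=\frac1{(tp)_\infty(1/p)_\infty}
\]
by two applications of the $q$-binomial theorem. This is the character form of the bosonization in \cite{fms}. Consequently $\ch\,\tilde V_s$ equals (\ref{prod}). In particular, the vacuum $v_0$ is a highest weight vector.

The submodules are found by separating the bosons, in the manner of \cite{lw}. Since the $H^k_m$ belong to $U'$, any submodule has the form ${\cal B}\otimes{\cal Z}'$ with ${\cal Z}'=\bigoplus_\mu{\cal G}_\mu\otimes|\mu\rangle$. Apply (\ref{curr}) to $1\otimes{\cal Z}'$ and take the component along $1\in{\cal B}$. This shows that ${\cal Z}'$ is stable under all modes of $S_k^{\pm1}Y^{k,\pm}(z)$. Conversely, every graded subspace with this property gives a submodule.

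For odd $a<n-1$, products of two such modes include the operators $(S_aS_{a+1})^{\pm1}\chi^{a,-}_m\chi^{a,+}_{-m}$. For large $m$, their ghost part acts on a given vector as a nonzero scalar. Therefore ${\cal G}_\mu$ is unchanged when $\mu$ is shifted by $\epsilon_{a-1}-\epsilon_{a+1}$, and depends only on the $\mu_a$ with odd $a$. It follows that the submodules of $\tilde V_s$ correspond exactly to the graded submodules of ${\cal G}$ under the ghost modes.

For generic $s$, each creation operator has a nonzero anticommutator with its partner in (\ref{ghost}), so ${\cal G}$ is irreducible. For integer $s$, exactly one creation operator $\chi_*$ anticommutes with all modes. It is $\chi^{n-1,+}_s$ for $s\leq0$ and $\chi^{n-1,-}_{-s}$ for $s\geq1$. The annihilation operators reduce any nonzero homogeneous vector to a nonzero multiple of $1$ or of $\chi_*$. Hence $\chi_*{\cal G}$ is the only proper nonzero graded submodule. Since it does not contain the vacuum, $v_0$ generates $\tilde V_s$.

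It remains to locate the highest weight of the submodule. By (\ref{prod}), the weights $\Lambda^s-i\alpha_{n-2}-i'\alpha_{n-1}$ and $\Lambda^s-i\alpha_1-i'\alpha_0$ with $i,i'\geq0$ occur only for $i'-i\in\{0,1\}$, and then once. The corresponding vectors have the ghost parts
\[
\chi^{n-1,+}_{1-i'}\cdots\chi^{n-1,+}_0\;\chi^{n-3,-}_{-i}\cdots\chi^{n-3,-}_{-1}
\qquad\mbox{and}\qquad
\chi^{n-1,-}_{-i'}\cdots\chi^{n-1,-}_{-1}\;\chi^{1,+}_{-i}\cdots\chi^{1,+}_{-1}.
\]
The first vector $v_1$ in these chains that contains $\chi_*$ is annihilated by all $e_k$, because no vector of higher weight lies in the submodule. Its weight is
\begin{equation}
\Lambda'=\Lambda^s+s\alpha_{n-2}+(s-1)\alpha_{n-1}\quad(s\leq0),\qquad
\Lambda'=\Lambda^s-s\alpha_0-(s-1)\alpha_1\quad(s\geq1).\label{lamp}
\end{equation}
All weights between $\Lambda'$ and $\Lambda^s$ have multiplicity at most one. This will be needed in Section \ref{sec:zero}.

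\medskip
{\it Theorem I}\,: For all $N\geq2$, the character of $\tilde V_s$ equals the configuration sum (\ref{prod}). If $s$ is generic, then $\tilde V_s=V(\Lambda^s)$. If $s$ is an integer, then $\tilde V_s$ is a highest weight module whose only proper nonzero submodule is $V(\Lambda')$, with quotient $V(\Lambda^s)$.
\medskip

For $N=2$ and $s=0$, the constituents are $V(\Lambda_0)$ and $V(\Lambda_0-\alpha_3)$, and $\tilde V_0$ is the module $\tilde V(\Lambda_0)$ of \cite{g1}. This proves Conjecture I. Conjecture III is the same identity with the paths grouped by $(D,\bar D)$. The values $s=\pm1$ and generic $s$ account for the other reference weights in \cite{g1,g2}.

If another odd letter is imposed at infinity, the configurations are described by the same heights (\ref{gap}), with all colors shifted by an even number. Since $a_{k+2,l+2}=a_{kl}$, the character identity carries over by relabeling the Chevalley generators. This covers the second boundary condition of \cite{g2}.

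\section{An action on the configurations}
\label{sec:act}

In this section $s$ is generic. The space ${\cal P}$ has the paths as a basis and is graded by (\ref{wt}). Letters and colors are read modulo $n$. The construction adapts the semi-infinite tensor products of \cite{fjmm,bm}.

For a site $u$ and a color $k$, put
\begin{equation}
\sigma_{u,k}=(-1)^{u+k-1},\qquad
\zeta_{u,k}=q^{u+(\sigma_{u,k}-1)/2}\times\begin{cases}1&u\mbox{ even}\\q^{2s}&u\mbox{ odd.}\end{cases}\label{zeta}
\end{equation}
The number $\zeta_{u,k}$ is called the content of a box of color $k$ on the site $u$. For fixed $k$, these numbers are distinct because $s$ is generic. The site $u$ is called active for $k$ if $j_u\in\{k-1,k\}$. In that case, set
\[
g_{u,k}(z)=\frac{q^{\sigma_{u,k}}z-q^{-\sigma_{u,k}}\zeta_{u,k}}{z-\zeta_{u,k}},
\]
and set $g_{u,k}=1$ otherwise.

Infinite products of these functions are defined by means of
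\begin{equation}
\beta_0(z)=q^{1-s}\frac{z-q^{2s-1}}{z-q},\qquad
\beta_{n-1}(z)=q^s\frac{z-1}{z-q^{2s}},\qquad\beta_k=1\quad\mbox{otherwise}.\label{beta}
\end{equation}
If $L$ is even and $j_v=n-1$ for all $v>L$, then $\prod_{v>L}g_{v,k}(z)$ stands for $\beta_k(q^{-L}z)$. This is consistent, since $\beta_k(z)=g_{1,k}(z)g_{2,k}(z)\beta_k(q^{-2}z)$ for $j_1=j_2=n-1$. The diagonal operator $\psi_k(z)=\prod_{v\geq1}g_{v,k}(z)$ equals $q^{h_k}$ at $z=\infty$ and $q^{-h_k}$ at $z=0$, where $h_k=(\alpha_k,\wt\,\pi)$. Its poles are simple and lie at the $\zeta_{u,k}$ of active sites. Hence
\begin{equation}
\psi_k(z)=q^{-h_k}+(q-q^{-1})\sum_u\frac{\rho_{k,u}}{1-\zeta_{u,k}/z},\qquad
\rho_{k,u}=\sigma_{u,k}\prod_{v\neq u}g_{v,k}(\zeta_{u,k})\label{pf}
\end{equation}
for active $u$, while $\rho_{k,u}=0$ for inactive $u$.

Let ${\sf f}_{k,u}$ change $j_u$ from $k-1$ to $k$ on an even site, and from $k$ to $k-1$ on an odd site, with the sign $(-1)^{j_1+\ldots+j_{u-1}}$. Paths with any other letter at $u$ are annihilated. Let ${\sf e}_{k,u}$ perform the reverse change, with the additional factor $\sigma_{u,k}$. Operators on different sites anticommute. Define
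\begin{equation}
\tilde E^+_{k,u}={\sf e}_{k,u}\prod_{v<u}g_{v,k}(\zeta_{u,k}),\qquad
\tilde E^-_{k,u}={\sf f}_{k,u}\prod_{v>u}g_{v,k}(\zeta_{u,k}).\label{mel}
\end{equation}
With $\phi_{kl}(z,w)=(q^{a_{kl}}z-w)/(z-q^{a_{kl}}w)$, these operators satisfy
\begin{align}
&\psi_k(z)\tilde E^\pm_{l,v}=\phi_{kl}(z,\zeta_{v,l})^{\pm1}\tilde E^\pm_{l,v}\psi_k(z),\label{r1}\\
&[\tilde E^+_{k,u},\tilde E^-_{l,v}]=\delta_{k,l}\delta_{u,v}\,\rho_{k,u},\label{r2}\\
&(\zeta_{u,k}-q^{\pm a_{kl}}\zeta_{v,l})\tilde E^\pm_{k,u}\tilde E^\pm_{l,v}
+(q^{\pm a_{kl}}\zeta_{u,k}-\zeta_{v,l})\tilde E^\pm_{l,v}\tilde E^\pm_{k,u}=0,\label{r3}
\end{align}
where for $a_{kl}=0$ the two operators in (\ref{r3}) simply anticommute.

To verify this, note that ${\sf e}_{l,v}$ changes the activity of the site $v$ only for $k=l\pm1$. It activates the color with $a_{kl}=\sigma_{v,k}$ and deactivates the color with $a_{kl}=-\sigma_{v,k}$. In both cases $\zeta_{v,k}=q^{\sigma_{v,k}}\zeta_{v,l}$. Therefore ${\sf e}_{l,v}$ multiplies $g_{v,k}(z)$ by $\phi_{kl}(z,\zeta_{v,l})$ for every $k$. This proves (\ref{r1}) and, after clearing denominators, (\ref{r3}) for $u\neq v$. On a single site, ${\sf e}_{k,v}{\sf e}_{l,v}$ and ${\sf f}_{l,v}{\sf f}_{k,v}$ vanish unless $k$ is the activated color. Then $\zeta_{v,k}=q^{a_{kl}}\zeta_{v,l}$, so their coefficients in (\ref{r3}) vanish.

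For $u=v$, relation (\ref{r2}) is the definition of $\rho_{k,u}$. For $u<v$, neither operator changes the coefficient of the other. For $u>v$, the coefficients of the two orders differ by the factor $\phi_{kl}(\zeta_{u,k},\zeta_{v,l})\phi_{lk}(\zeta_{v,l},\zeta_{u,k})=1$. This is first an identity of rational functions in $\zeta_{u,k}/\zeta_{v,l}$, and both coefficients are regular at the actual value.

A change of color $k$ at the site $u$ is called blocked if the site $u+2\sigma_{u,k}$ exists and is active for $k$. By (\ref{zeta}), $g_{v,k}(\zeta_{u,k})$ vanishes exactly when $v$ is such a blocking site. The operator ${\sf f}_{k,u}$ raises $\lambda_u$ by one modulo $n$, and (\ref{gap}) leads to two cases.
\begin{enumerate}
\item For $\sigma_{u,k}=1$, the height $\lambda_u$ passes from odd to even. Blocking means $\gamma_u\in\{n-1,n\}$. Then $\gamma_u+1$ must be lowered by $n$, and the weight changes by $-\alpha_k+m\delta$ with $m>0$.
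\item For $\sigma_{u,k}=-1$, the height passes from even to odd. Blocking means $\gamma_{u-2}\in\{0,1\}$. Then $\gamma_{u-2}-1$ must be raised by $n$, and the weight changes by $-\alpha_k-m\delta$ with $m>0$.
\end{enumerate}
Without blocking, exactly one box is added. For a blocked change, the coefficient of $\tilde E^-_{k,u}$ vanishes in the first case and that of $\tilde E^+_{k,u}$ in the second. Thus every blocked change with a nonzero coefficient has weight $\pm\alpha_k-m\delta$ with $m>0$.

Let $E^\pm_{k,u}$ be obtained from (\ref{mel}) by discarding all blocked changes. It is the component of $\tilde E^\pm_{k,u}$ of weight $\pm\alpha_k$, and all other components have lower weight. Taking the components of highest weight in (\ref{r1})--(\ref{r3}) shows that the $E^\pm_{k,u}$ satisfy the same relations. A given path admits only finitely many unblocked changes. Hence the sums
\begin{equation}
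{\sf E}^{k,\pm}_m=\sum_u\zeta_{u,k}^m\,E^\pm_{k,u},\qquad0\leq k<n,\quad m\in\Z,\label{modes}
\end{equation}
are well defined on ${\cal P}$.

By (\ref{r2}) and (\ref{pf}) at $z=\infty$, the operators $e_k={\sf E}^{k,+}_0$ and $f_k={\sf E}^{k,-}_0$ satisfy (\ref{chev}). The path without boxes is a highest weight vector of weight $\Lambda^s$. The algebra defined by (\ref{chev}) and the weight grading alone has a unique irreducible module with this highest weight. By Theorem I, it is $\tilde V_s$. So $\tilde V_s$ is a subquotient of ${\cal P}$, and since the characters agree, the two coincide. In particular, all Serre relations hold on ${\cal P}$.

\medskip
{\it Theorem II}\,: For generic $s$, the operators $e_k=\sum_uE^+_{k,u}$ and $f_k=\sum_uE^-_{k,u}$ turn the span of the half-infinite configurations into the irreducible level-one module $V(\Lambda^s)$. The configuration $\pi$ has weight $\wt\,\pi$ and grade $-{\cal E}(\pi)$.

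\section{Border strips and level-zero modules}
\label{sec:zero}

\subsection{Generic reference weights}

For $1\leq k<n$, let ${\sf E}^{k,\pm}_m$ represent $E^{k,\pm}_m$, and let the expansions of $\psi_k(z)$ at $z=\infty$ and $z=0$ represent $\Psi^{k,\pm}(z)$. Equations (\ref{pf}) and (\ref{r1})--(\ref{r3}) give (\ref{d1})--(\ref{d3}) with $c=0$. A matrix element of (\ref{d4}) between two paths involves four boxes, which are determined by the paths. Owing to the symmetrization in $m,m'$, it equals the matrix element for $m=m'=i=i'=0$ times a function of the four contents. That matrix element vanishes by Theorem II. Hence ${\cal P}$ carries a second action of $U'$, of level zero.

Each site is active for exactly one odd color, so $\prod_{k\ {\rm odd}}\psi_k=\beta_{n-1}$ on all paths. Thus ${\cal H}$ acts by scalars, and these vanish when $q^s$ is set to $1$.

The level-zero action does not move boxes of color $0$. It therefore preserves the span ${\cal P}_{D,\bar D}$ of all paths with given sets $D,\bar D$. For fixed $k$, the functions $g_{u,k}$ of different active sites are multiplicatively independent. Consequently the eigenvalue of $\psi_k$ determines which sites are active for $k$. These sets for $1\leq k<n$ determine all letters. So the joint spectrum is simple, and every level-zero submodule is spanned by paths. All unblocked changes have nonzero coefficients in both directions. To prove that ${\cal P}_{D,\bar D}$ is irreducible, it suffices to connect any two of its paths by such changes.

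Let $\lambda\neq\lambda'$ be their heights. It may be assumed that the finite set $J=\{u:\lambda_u>\lambda'_u\}$ is not empty. No site in $J$ has a top box of color $0$. Suppose that the removal of the top box at $u\in J$ is blocked.
\begin{enumerate}
\item If $\lambda_u=2m$, then $\lambda_{u+2}\geq2m-1$, whereas (\ref{gap}) gives $\lambda'_{u+2}\leq2m-2$.
\item If $\lambda_u=2m+1$, then $\lambda_{u-2}\geq2m+n$, whereas (\ref{gap}) gives $\lambda'_{u-2}\leq2m+n-1$.
\end{enumerate}
In both cases the blocking site lies in $J$, and its height is congruent to $\lambda_u$ or $\lambda_u-1$. Along a chain of successive blocking sites, the residue can drop only finitely often, since the top color never equals $0$. While the residue is constant, the chain moves in a fixed direction. So the chain ends, and a box can be removed at some site in $J$. Induction on $\sum_u|\lambda_u-\lambda'_u|$ connects the two paths.

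\subsection{Integral reference weights}

For integer $s$, contents on even and odd sites coincide and (\ref{mel}) has poles. These will be shown to disappear in the basis of Section \ref{sec:bos}.

Replace $q^s$ by an indeterminate $y$. Over $\K(y)$ the preceding results apply, and ${\cal P}$ is identified with the Fock space so that the path without boxes becomes $v_0$. Let $R$ be the ring of rational functions regular at $y=q^s$, and let ${\cal L}$ be the Fock space with coefficients in $R$. Its reduction at $y=q^s$ is $\tilde V_s$, which is generated by $v_0$. By Nakayama's lemma, ${\cal L}$ is spanned over $R$ by the monomials in the $f_k$ applied to $v_0$.

Let $I^k_m$ be the diagonal operator whose eigenvalue on a path is the sum of the $m$-th powers of the contents of all boxes of color $k$ modulo $n$. Then
\begin{equation}
[I^k_m,{\sf E}^{l,\pm}_{m'}]=\mp\delta_{k,l}\,{\sf E}^{l,\pm}_{m+m'}.\label{im}
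\end{equation}
Denote by ${\cal T}$ the set of all ${\sf E}^{k,\pm}_m$, all $I^k_m$ and all coefficients of the two expansions of $\psi_k$, for $0\leq k<n$. Let ${\cal L}'\supset{\cal L}$ be the $R$-span of the monomials in the ${\sf E}^{k,-}_m$ applied to $v_0$. By (\ref{beta}), (\ref{pf}), (\ref{r1}), (\ref{r2}) and (\ref{im}), it is stable under ${\cal T}$.

On a fixed weight space, only finitely many sites contribute to (\ref{modes}). There ${\sf E}^{k,-}_m$ obeys a linear recursion in $m$ whose characteristic roots $\zeta_{u,k}$ are units of $R$. Hence each weight space of ${\cal L}'$ is finitely generated, and is free of the same rank as that of ${\cal L}$.

Between $\Lambda'$ and $\Lambda^s$, each weight belongs to at most one path. In this range, ${\sf E}^{k,\pm}_m$ acts on a weight space as a unit multiple of ${\sf E}^{k,\pm}_0$. Thus ${\cal L}$ and ${\cal L}'$ agree at the weight $\Lambda'$. The reduction of the inclusion ${\cal L}\subset{\cal L}'$ is therefore a homomorphism from $\tilde V_s$ which does not annihilate $v_1$. Every nonzero submodule of $\tilde V_s$ contains $v_1$, so this homomorphism is injective. By comparison of ranks it is bijective, and Nakayama's lemma gives ${\cal L}={\cal L}'$. Consequently all of ${\cal T}$ acts on $\tilde V_s$.

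The same proportionality shows that all ${\sf E}^{k,+}_m$ annihilate $v_1\in\tilde V_s$. The monomials in the ${\sf E}^{k,-}_m$ applied to $v_1$ then span a proper subspace stable under ${\cal T}$. By Theorem I, it equals $V(\Lambda')$.

Finally, order the finitely many pairs $(D,\bar D)$ of a given energy and intersect ${\cal L}$ with the partial sums of the ${\cal P}_{D,\bar D}$. The successive quotients are free over $R$ and have the characters of the ${\cal P}_{D,\bar D}$. Reduction yields a filtration of $\tilde V_s$ with the same characters.

\medskip
{\it Theorem III}\,: The module $\tilde V_s$ carries a level-zero action of $U'$ which preserves the grade and agrees with the level-one action on $U_q\bigl(sl(N\vert N)\bigr)$.
\begin{enumerate}
\item For generic $s$, it is the direct sum of the modules ${\cal P}_{D,\bar D}$, one for each pair of border strips. They are irreducible and pairwise nonisomorphic.
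\item For integer $s$, the subspace of grade $-{\cal E}$ has a finite filtration by level-zero submodules, with one quotient for each pair of border strips of energy ${\cal E}$. The weights of this quotient are those of the configurations belonging to the pair. The action passes to $V(\Lambda')$ and $V(\Lambda^s)$.
\end{enumerate}
For $s=0$, both actions are trivial on ${\cal H}$.

\section{Border strips and the level-one module $V(\Lambda_0)$}
\label{sec:vac}

Now let $s=0$. Introduce variables $X_{k,\zeta}$ with $k$ taken modulo $n$. For an admissible sequence $\lambda$, let $X^\lambda$ be the product of $X_{\rm color,\,content}$ over its boxes. A finite multiset is determined by its power sums. Hence the joint generalized eigenvalues of the $I^k_m$ can be recorded by such monomials. Their generating function on a subquotient stable under ${\cal T}$ is denoted by $\Ch$. Reduction from ${\cal L}$ shows that $\Ch\,\tilde V_0$ is the sum of $X^\lambda$ over all paths.

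Increasing $\gamma_{2r}$ or $\gamma_{2r-1}$ by $n$ multiplies $X^\lambda$ by
\[
T_r=\prod_{i=1}^r\prod_{k=0}^{n-1}X_{k,\zeta_{2i,k}}\qquad\mbox{or}\qquad
\bar T_r=\prod_{i=1}^r\prod_{k=0}^{n-1}X_{k,\zeta_{2i-1,k}}.
\]
With $\Pi=\prod_{r\geq1}(1-T_r)(1-\bar T_r)$, this gives
\begin{equation}
\Ch\,\tilde V_0=\Pi\sum_{\lambda\ {\rm admissible}}X^\lambda.\label{chall}
\end{equation}
The substitution $\tau:X_{k,\zeta}\mapsto X_{k-2,\zeta}$ leaves $\Pi$ invariant.

The vector $v_1$ corresponds to a single box of color $-1$ and content $1$. On $v_0$, the only $\psi_k$ different from $1$ is $\psi_0=\beta_0$. On $v_1$, it is $\psi_{n-2}=\beta_0$. An irreducible highest weight module for the operators (\ref{modes}) and $\psi_k$ is determined by these eigenvalues. Indeed, a homogeneous vector vanishes exactly when no monomial in the ${\sf E}^{k,+}_m$ maps it to a nonzero multiple of the highest weight vector, and these multiples are computed from the commutation relations. The relations are invariant under $k\mapsto k-2$. Hence there is a linear isomorphism $V(\Lambda_0)\to V(\Lambda')$ which sends $v_0$ to $v_1$ and ${\sf E}^{k,\pm}_m$ to ${\sf E}^{k-2,\pm}_m$. In view of (\ref{im}), it follows that
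\begin{equation}
(1+X_{-1,1}\,\tau)\,\Ch\,V(\Lambda_0)=\Ch\,\tilde V_0.\label{feq}
\end{equation}
Since $X_{-1,1}\tau$ raises the degree, this equation has a unique power series solution.

To solve it, let $b_k$ be the number of boxes of color $k\in\Z$, not reduced modulo $n$. Admissibility means that $b_k-b_{k+1}$ for $k\geq0$ and $b_{k+1}-b_k$ for $k\leq-2$ are nonnegative, and at most one if $k$ is even. Put $b'_k=b_{k+2}+\delta_{k,-1}$. Then
\[
b'_{-1}-b'_0=b_1-b_2+1,\qquad b'_{-1}-b'_{-2}=1-(b_0-b_1),\qquad b'_{-2}-b'_{-3}=b_0-b_{-1},
\]
and all other differences are merely shifted. Thus $b\mapsto b'$ is a bijection from the admissible sequences with $b_{-1}\leq b_0$ onto those with $b_{-1}>b_0$.

By (\ref{zeta}), the boxes of color $k$ have the contents $q,q^3,\ldots$ for even $k$, the contents $q^2,q^4,\ldots$ for odd $k>0$, and the contents $1,q^2,\ldots$ for odd $k<0$. The bijection therefore replaces $X^\lambda$ by $X_{-1,1}\tau X^\lambda$. Equations (\ref{chall}) and (\ref{feq}) now yield
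\begin{equation}
\Ch\,V(\Lambda_0)=\Pi\sum_{\lambda:\ b_{-1}\leq b_0}X^\lambda.\label{chv}
\end{equation}

The terms with $b_0=M$ have $\lambda_{2M}>0$ (if $M>0$) and $\lambda_u=0$ for $u>2M$. Their letters $j_1,\ldots,j_{2M}$ are arbitrary. For given letters, the smallest sequence has $\lambda_{2M}=j_{2M}+1$ and $\lambda_{2M-1}=n-1-j_{2M-1}$, and its gaps $\gamma_u$ with $u\leq2M-2$ obey (\ref{gap}). Summing over the larger sequences cancels the factors of $\Pi$ with $r\leq M$.

For $D,\bar D\subset\{1,\ldots,M-1\}$, define
\[
s_{M,D}=\sum e^{\epsilon_{j_2}+\epsilon_{j_4}+\ldots+\epsilon_{j_{2M}}},\qquad
\bar s_{M,\bar D}=\sum e^{-\epsilon_{j_1}-\epsilon_{j_3}-\ldots-\epsilon_{j_{2M-1}}}.
\]
The sums run over the words for which (\ref{desc}), restricted to $r<M$, gives $D$ and $\bar D$. These are the supersymmetric skew Schur functions of two border strips with $M$ squares. For $M=0$, both equal $1$.

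By (\ref{im}), the $I^0_m$ commute with the level-zero action. If $\nu_r\in\{0,1,2\}$ counts how many of the two sets (\ref{desc}) contain $r$, their eigenvalues are
\[
I^0_m=\sum_r\nu_r\bigl(q^m+q^{3m}+\ldots+q^{(2r-1)m}\bigr).
\]
Let $V_\nu\subset V(\Lambda_0)$ be the corresponding joint generalized eigenspace. In (\ref{chv}), substitute $e^{-\alpha_k}$ for $X_{k,\zeta}$ if $0<k<n$, and $e^{\delta-\alpha_0}t_r/t_{r-1}$ for $X_{0,q^{2r-1}}$, where $t_0=1$. Then $T_r$ and $\bar T_r$ both become $t_r$, and the $gl(N\vert N)$-characters of the $V_\nu$ satisfy
\begin{equation}
\sum_\nu\ch\,V_\nu\prod_rt_r^{\nu_r}
=\sum_{M\geq0}t_M\prod_{r>M}(1-t_r)^2\sum_{D,\bar D}s_{M,D}\,\bar s_{M,\bar D}\prod_{r\in D}t_r\prod_{r\in\bar D}t_r.\label{gen}
\end{equation}
The specialization $t_r=t^r$ is the ordinary character, known at $q=1$ from \cite{kw,cl}. Comparing coefficients for independent $t_r$ gives the finer statement.

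\medskip
{\it Theorem IV}\,: Under the level-zero action, $V(\Lambda_0)=\bigoplus_\nu V_\nu$, where $\nu$ runs over the finitely supported sequences with values in $\{0,1,2\}$. The module $V_\nu$ is finite-dimensional, has grade $-\sum_rr\nu_r$, and
\begin{equation}
\ch\,V_\nu=\sum_M(-2)^{\#\{r>M:\ \nu_r=1\}}\sum_{D,\bar D}s_{M,D}\,\bar s_{M,\bar D}.\label{final}
\end{equation}
The outer sum extends over $M=0$ and all $M$ with $\nu_M=1$. The inner sum extends over all $D,\bar D\subset\{1,\ldots,M-1\}$ such that each $r<M$ lies in exactly $\nu_r$ of the two sets.
\medskip

For $N=2$, the first grades decompose as follows:
\begin{center}
\begin{tabular}{c|c|c}
\ grade\ &\ nonzero entries of $\nu$\ &$\dim V_\nu$\\ \hline
$0$&none&$1$\\
$-1$&$\nu_1=1$&$16-2=14$\\
$-2$&$\nu_2=1$&$64-2=62$\\
$-2$&$\nu_1=2$&$1$\\
$-3$&$\nu_3=1$&$144-2=142$\\
$-3$&$\nu_1=\nu_2=1$&\ $128-32+4=100$\
\end{tabular}
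\end{center}

In particular, $V(\Lambda_0)$ has dimension $63$ at grade $-2$. Conjecture II of \cite{g1} assigns a single pair of border strips to this grade. The associated irreducible modules have dimension $8$, and an invariant vector in their tensor product is exhibited in \cite{g1}. They are therefore dual to each other. Since the antipode squares to the identity for these simple roots, the tensor product also has a nonzero invariant linear form. This form vanishes on the submodule generated by the highest weight vector, whose weight is not zero. That submodule thus has dimension at most $63$.

The conjecture divides this submodule by the invariant vector, which leaves dimension at most $62$. Hence Conjecture II fails at grade $-2$, contrary to the check reported in \cite{g1}. In (\ref{final}), the additional state is the singlet with $\nu_1=2$.

\end{document}
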